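\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}

\begin{document}

\title{Explicit Fusion Frames with the Restricted Isometry Property of Optimal Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Random matrices have the restricted isometry property (RIP) with an optimal number of rows, while explicit matrices have needed many more. We show that this gap disappears for signals that are sparse in a fusion frame, once the subspaces have large enough dimension. We construct, deterministically and in time polynomial in the size of the output, $N$ subspaces of dimension $m$ in a space of dimension $O(km)$ such that any $k$ of them are jointly almost orthogonal. Every signal that occupies $k$ of the subspaces is therefore recovered stably by $\ell_1/\ell_2$ minimization from a constant number of measurements per degree of freedom. This holds for all $k\le N$, provided that $m$ exceeds a threshold that is slightly more than quasi-polynomial in $k\log N$.

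The same construction gives explicit restricted isometries with an optimal number of rows for wide matrices of low rank. When $k$ is proportional to $N$, a simpler construction works for every $m\ge N^{13}$. The proofs run a list of candidate matrices side by side on the coordinates of the subspaces. Mutually unbiased bases and a quantum expander then suppress the few candidates that fail.
\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{he} strongest guarantees of Compressed Sensing rest on the restricted isometry property (RIP) of random matrices. Finding explicit matrices that do equally well is a central problem of the field \cite{Tao}. For a matrix with $M$ rows, coherence certifies sparsity of order $M^{1/2}$. Bourgain, Dilworth, Ford, Konyagin and Kutzarova \cite{BDFKK} first passed this exponent, and K\"ummerle and Mixon \cite{KM} recently reached $M^{2/3-o(1)}$.

Boufounos, Kutyniok and Rauhut \cite{BKR} extended the theory to signals with $N$ vector-valued components, each in a subspace of a fusion frame, of which only $k$ are nonzero. Their results show the same gap. Their coherence condition can be checked but loses quadratically. Their RIP condition has no such loss, but it is known to hold at the optimal order only for random constructions. They also showed that a large subspace dimension $m$ helps for \emph{random} signals.

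In this paper we show that a large subspace dimension also helps in the worst case: it removes the need for random measurements. We give explicit matrices with the RIP and $O(km)$ rows. A $k$-sparse signal has $km$ degrees of freedom, so this is optimal up to a constant that depends only on the isometry constant. There is no loss in the exponent and no logarithmic factor.

Section~\ref{sec:back} collects the published tools that we use. Section~\ref{sec:main} states the results and compares them with earlier work. Section~\ref{sec:merge} proves the basic merging lemma and treats linear sparsity. Section~\ref{sec:opt} proves the optimal bound for all $k$ and $N$. We end with the questions that remain open.

\subsection{Motivation}

It is not hard to list candidate matrices so that, for each support, almost all of them are nearly isometric on that support. The difficulty is that the bad candidates depend on the support. Vector-valued signals offer a way around this. All coordinates of the components share one support, so we can apply a different candidate to each coordinate.

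A signal may still put its energy on the coordinates that received bad candidates. We prevent this by repeating the measurement in many mutually unbiased bases. The repetitions cost more rows than the candidates save, so we add them together in groups. The main point is that the cross terms created by this addition can be cancelled deterministically with a quantum expander.

\subsection{Applications}

In multiple access, each of $N$ users transmits in its own $m$-dimensional subspace, and at most $k$ users are active. Our subspaces let the receiver separate the active users stably with $O(km)$ channel uses. In multichannel sampling, our matrices acquire $m$ jointly $k$-sparse channels with $O(k)$ samples per channel. The matrices of Theorem~\ref{thm:opt} do so for every sparsity basis at once.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_{S_p}$ for the Schatten norms, and $[n]=\{1,\dots,n\}$. Logarithms are to base two. The letters $C,c$ denote positive absolute constants that may change from line to line, and numbered constants are fixed positive integers. Tensor factors are reordered without comment. A matrix $\Psi$ is \emph{$\eps$-isometric on} a subspace $E$ if
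\[
\bigl|\,\|\Psi x\|^2-\|x\|^2\bigr|\le\eps\|x\|^2\qquad\text{for all }x\in E .
\]
As in \cite{KM}, an object is \emph{explicit} if a deterministic algorithm computes it in time polynomial in its size and in the number of digits requested.

\section{Background}\label{sec:back}

\subsection{Fusion Frames and the RIP}

A fusion frame, with unit weights, is a family of subspaces $(\mathcal W_j)_{j=1}^N$ that span a Euclidean space. If all have dimension $m$, a choice of bases identifies a signal with a vector $x=(x_j)_{j=1}^N\in\RR^N\ot\RR^m$. The signal is \emph{$k$-sparse} if at most $k$ blocks $x_j$ are nonzero, and $\|x\|_{2,1}=\sum_j\|x_j\|$.

For $\Phi\in\RR^{M\times Nm}$, let $\delta_k(\Phi)$ be the least $\delta$ such that $\Phi$ is $\delta$-isometric on $\RR^S\ot\RR^m$ whenever $|S|\le k$. Suppose that $\delta_{2k}(\Phi)\le1/3$ and $\|y-\Phi x\|\le\eta$. By \cite[Theorem~2]{EM}, every minimizer $\hat x$ of $\|\cdot\|_{2,1}$ subject to $\|y-\Phi\hat x\|\le\eta$ satisfies
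\begin{equation}\label{eq:rec}
\|x-\hat x\|\le \frac{C}{\sqrt k}\min_{x'\ k\text{-sparse}}\|x-x'\|_{2,1}+C\eta .
\end{equation}

\subsection{Explicit Pseudorandom Objects}

We use the following published results. The objects in (F1)--(F5) are explicit.

\begin{itemize}
\item[(F1)] \emph{Small bias} \cite{AGHP}. There is a list of $O((K/\eps)^2)$ vectors in $\{\pm1\}^K$ on which every nonempty product of coordinates has mean at most $\eps$ in absolute value.

\item[(F2)] \emph{Unbiased bases} \cite{CCKS}. If $n$ is a power of four, there are $n/2$ orthonormal bases of $\RR^n$ such that vectors from different bases have inner product $\pm n^{-1/2}$.

\item[(F3)] \emph{Quantum expanders} \cite{GE}. There is $\lambda_0<1$ such that for every odd $d$ there are unitary $d\times d$ matrices $V_1,\dots,V_8$ with $\|\frac18\sum_aV_aXV_a^*\|_{S_2}\le\lambda_0\|X\|_{S_2}$ whenever $\tr X=0$.

\item[(F4)] \emph{Strong extractors of linear degree} \cite{Zuc}. For $\eps>0$ and a power of two $b\ge C_\eps u$, there is $h:\{0,1\}^{6u}\times[b]\to\FF_2^u$ with the following property. If $S\subseteq[b]\times\FF_2^u$ has density $\beta$, then at most $2^{3u/2}$ strings $y$ satisfy $(j,h(y,j))\in S$ for more than $(\beta+\eps)b$ indices $j$.

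\item[(F5)] \emph{Extractors with small error} \cite{GUV}. For a power of two $b\ge(2u/\eps)^{C_0}$, there is $h:\{0,1\}^{4u}\times[b]\to\FF_2^u$ with the following property. If $S\subseteq\FF_2^u$ has density $\beta$, then at most $2^{2u}$ strings $y$ satisfy $h(y,j)\in S$ for more than $(\beta+\eps)b$ indices $j$.

\item[(F6)] \emph{Incidences.} Let $p$ be prime. In $\FF_p^2$, any $a$ points and $b$ lines have at most $ab/p+\sqrt{pab}$ incidences \cite{Vinh}. If $a,b\le p$, they have at most $Cp^{3/2-\eps_0}$ incidences, for an absolute $\eps_0\in(0,1)$ \cite{BKT}.
\end{itemize}

Statements (F4) and (F5) are the usual sampling forms of the extractor property. A larger set of exceptional strings would be a source on which the extractor fails.

\section{Explicit Restricted Isometries}\label{sec:main}

\subsection{Measurement Model}

We observe $y=\Phi x=\sum_j\Phi_jx_j$, where $\Phi_j\in\RR^{M\times m}$. This can be read in two ways within the framework of \cite{BKR}.

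If the fusion frame is ours to design, we let $\mathcal W_j$ be the range of $\Phi_j$. Then $y$ is a single combined measurement in which all coefficients equal one.

If instead a fusion frame in $\RR^m$ is given, we cut $y$ into $\lceil M/m\rceil$ vectors $y_i=\sum_jA_{ij}x_j$, with matrices $A_{ij}$ in place of scalars. Such measurements are proposed as an extension in \cite{BKR}.

In either reading, $\delta_k(\Phi)<1$ forces $M\ge km$.

\subsection{The Optimal Number of Measurements}

For $N\ge16$ and a sufficiently large absolute constant $C$, put
\[
m_0(N)=\exp\bigl((\log N)^{C\log\log\log N}\bigr).
\]

\begin{theorem}\label{thm:opt}
Let $N\ge16$, $1\le k\le N$, $0<\delta<1/2$ and $m\ge m_0(N)$. There is an explicit matrix $\Phi\in\RR^{M\times Nm}$ with
\[
M\le\delta^{-C}km
\]
that is $\delta$-isometric on $F\ot\RR^m$ for every subspace $F\subseteq\RR^N$ of dimension at most $k$.
\end{theorem}

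Equivalently, $\Phi$ nearly preserves the Frobenius norm of every $N\times m$ matrix of rank at most $k$. For sparse signals, the threshold depends on $N$ only through $\log N$.

\begin{corollary}\label{cor:ff}
Let $N,k,\delta$ be as above, and let $m\ge m_0(k\delta^{-1}\log^2N)$. There is an explicit $\Phi\in\RR^{M\times Nm}$ with $M\le\delta^{-C}km$ and $\delta_k(\Phi)\le\delta$. There is also an explicit fusion frame of $N$ subspaces $\mathcal W_j$ of dimension $m$, in a space of dimension at most $\delta^{-C}km$, such that
\[
(1-\delta)\sum_{j\in S}\|w_j\|^2\le\Bigl\|\sum_{j\in S}w_j\Bigr\|^2\le(1+\delta)\sum_{j\in S}\|w_j\|^2
\]
for all $|S|\le k$ and all $w_j\in\mathcal W_j$.
\end{corollary}

In particular, the recovery guarantee \eqref{eq:rec} holds with $Ckm$ explicit measurements.

\subsection{Linear Sparsity with Polynomial Dimension}

When the undersampling ratio is fixed, subspaces of polynomial dimension suffice.

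\begin{theorem}\label{thm:lin}
Fix $0<\gamma,\delta<1/2$ and put $\mu=(\gamma\delta)^C$. For all sufficiently large $N$ and all $m\ge N^{13}$, there is an explicit $\Phi\in\RR^{M\times Nm}$ with $M\le\gamma Nm$ and $\delta_{\lfloor\mu N\rfloor}(\Phi)\le\delta$.
\end{theorem}

Here the exponent of the running time depends on $\gamma$ and $\delta$. Take $\delta=1/3$ and apply \eqref{eq:rec} to the kernel. This gives an explicit subspace of dimension at least $(1-\gamma)Nm$ on which $\|x\|_{2,1}$ and $\sqrt N\|x\|$ agree up to a factor depending only on $\gamma$. It is a deterministic form of Kashin's theorem for the mixed norm.

\subsection{Relation with Previous Work}

Ayaz, Dirksen and Rauhut \cite{ADR} showed that the optimal number of scalar measurements in this model has order $km+k\log(N/k)$. It is attained by subgaussian matrices. The fusion frames of Bodmann, Cahill and Casazza \cite{BCC} start from a scalar matrix that already has the RIP.

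Explicit designs based on block or fusion coherence \cite{BKR,CTX} certify only $k=O(\sqrt{M/m})$ when $M\le Nm/2$. Tensoring the matrices of \cite{KM} with the identity gives $k=(M/m)^{2/3-o(1)}$, for slowly growing aspect ratio. Corollary~\ref{cor:ff} gives $k\ge c_\delta M/m$ at every aspect ratio. For low-rank matrices, Kech \cite{Kech} gave explicit measurements of optimal order that recover positive semidefinite matrices, but without an RIP or a bound on the stability constant. We know of no earlier explicit RIP of optimal order, or of order proportional to $N$, with subexponential block length.

Several ideas come from earlier work.
\begin{itemize}
\item Using all members of an ensemble side by side goes back to Justesen \cite{Jus}. Derandomization with very few bad seeds was studied by Goldreich and Wigderson \cite{GW}.
\item Unbiased bases were combined with extractors by Indyk \cite{Ind} and by Fawzi, Hayden and Sen \cite{FHS}.
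\item Lemma~\ref{lem:qe} is close to Pisier's use of quantum expanders to separate tuples of matrices \cite{Pis}.
\item The Gaussian calculation in Lemma~\ref{lem:kh} follows Haagerup and Thorbj{\o}rnsen \cite{HT} and Buchholz \cite{Buch}.
\item The repeated subsampling in Lemma~\ref{lem:cand} is a matrix sampler in the spirit of \cite{KMN,XZ}; see also \cite{CW}.
\item Zuckerman \cite{Zuc} used the point-line incidence graph as a condenser, which is close to its role in Lemma~\ref{lem:filter}.
\end{itemize}

\section{Merging Candidate Matrices}\label{sec:merge}

\subsection{Cancellation from Quantum Expanders}

The first lemma produces cancellation against arbitrary matrix coefficients. The number $T$ of terms does not depend on their size.

\begin{lemma}\label{lem:qe}
There is $C_1$ with the following property. Let $g\ge2$ and $T\ge g^{C_1}$ be powers of two, and let $D\ge1$. There are explicit orthogonal matrices $\Gamma_{ij}$, $i\in[T]$, $j\in[g]$, of size at most $Cg^4D$, such that
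\[
\Bigl\|\frac1T\sum_{i=1}^TA_i\ot\Gamma_{ij}^T\Gamma_{ij'}\Bigr\|\le g^{-2}\max_i\|A_i\|
\]
for all $j\ne j'$ and all real square matrices $A_i$ of a common size at most $D$.
\end{lemma}

\begin{IEEEproof}
Let $d=4g^4D+1$. A power of the expander (F3) gives unitaries $V_1,\dots,V_Q$ of size $d$, where $Q$ is a power of two with $g\le Q\le g^C$, such that $\mathcal E(X)=Q^{-1}\sum_aV_aXV_a^*$ contracts traceless matrices by the factor $1/(2g^2)$. If $X$ has rank at most $D$ and $\|X\|_{S_2}=1$, then
\begin{equation}\label{eq:qe}
\|\mathcal E(X)\|_{S_2}\le\frac1{2g^2}+\frac{|\tr X|}{\sqrt d}\le g^{-2}.
\end{equation}
Identify $[Q]$ with $\FF_Q$ and $[g]$ with a subset of it. Choose $C_1$ so that $Q^2$ divides $T$. Let $(u_i,v_i)$ run evenly through $\FF_Q^2$, and put $\Gamma_{ij}=V_{u_i+jv_i}$. For $j\ne j'$, the matrix $W_i=\Gamma_{ij}^*\Gamma_{ij'}$ runs evenly through all products $V_a^*V_b$.

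Assume $\|A_i\|\le1$. View unit vectors $x,y$ of the tensor product as matrices $X,Y$ with $d$ rows and at most $D$ columns. Then $\rho=XX^*$ and $\sigma=YY^*$ have trace one and rank at most $D$. By H\"older's inequality with exponents $4,2,4$,
\[
|\langle y,(A_i\ot W_i)x\rangle|\le\|Y^*W_iX\|_{S_1}
=\|\sigma^{1/2}W_i\rho^{1/2}\|_{S_1}
\le\|\sigma^{1/4}W_i\rho^{1/4}\|_{S_2}.
\]
The mean over $i$ of the square of the last term equals $\tr[\mathcal E(\sigma^{1/2})\mathcal E(\rho^{1/2})]$. By \eqref{eq:qe} this is at most $g^{-4}$, which proves the bound for unitary matrices. Finally, regard each $\Gamma_{ij}$ as an orthogonal map of $\RR^{2d}$. Since the $A_i$ are real, the norm is unchanged.
\end{IEEEproof}

\subsection{The Merging Lemma}

Let $g,T$ be as in Lemma~\ref{lem:qe}, put $L=Tg$, and let $n\ge2L$ be a power of four. Index $L$ of the bases in (F2) by $\alpha=(i,j)\in[T]\times[g]$. For $y\in[n]$, let $P_\alpha^y$ be the projection onto the $y$th vector of basis $\alpha$.

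Given matrices $\Psi_\alpha^y\in\RR^{h\times D}$, take $\Gamma_\alpha$ from Lemma~\ref{lem:qe} with $Dn$ in place of $D$, and define
\begin{equation}\label{eq:merge}
\Phi=\frac1{\sqrt L}\sum_{\alpha=(i,j)}\ \sum_{y=1}^n e_i\ot\Psi_\alpha^y\ot P_\alpha^y\ot\Gamma_\alpha ,
\end{equation}
where $e_i\in\RR^T$ is a standard basis vector. This matrix has size $Thw\times Dw$, with $w\le Cg^4Dn^2$. It contains $L$ repetitions, but the ratio of rows to columns grows only by the factor $T$.

\begin{lemma}\label{lem:merge}
Suppose that $\|\Psi_\alpha^y\|^2\le\Lambda\le L$ for all $\alpha,y$. Let $E\subseteq\RR^D$ be a subspace, let $\eps\le1$, and let $Y\subseteq[n]$ have at most $\sqrt n/L$ elements. If $\Psi_\alpha^y$ is $\eps$-isometric on $E$ for all $\alpha$ and all $y\notin Y$, then $\Phi$ is $\eps'$-isometric on $E\ot\RR^w$, where
\[
\eps'=\eps+C\bigl(1/g+\sqrt{\Lambda/L}\bigr).
\]
\end{lemma}

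\begin{IEEEproof}
Put $\Pi_\alpha=\sum_{y\in Y}P_\alpha^y$. Gershgorin's theorem, applied to the Gram matrix of the $L|Y|$ basis vectors involved, gives
\begin{equation}\label{eq:mub}
\Bigl\|\sum_\alpha\Pi_\alpha\Bigr\|\le1+\frac{L|Y|}{\sqrt n}\le2 .
\end{equation}
Write $\Phi=\Phi_0+\Phi_1$, where $\Phi_1$ collects the terms with $y\in Y$.

The $\alpha$th term of $\Phi_1$ has norm at most $\sqrt{\Lambda/L}$. It is unchanged when multiplied on either side by $\Pi_\alpha$, acting on the factor $\RR^n$. For unit vectors $x,v$, the Cauchy--Schwarz inequality and \eqref{eq:mub} therefore give
\[
|\langle v,\Phi_1x\rangle|\le\sqrt{\Lambda/L}\sum_\alpha\|\Pi_\alpha v\|\,\|\Pi_\alpha x\|\le2\sqrt{\Lambda/L}.
\]

Next let $B_\alpha$ be the restriction of $\sum_{y\notin Y}\Psi_\alpha^y\ot P_\alpha^y$ to $E\ot\RR^n$. Then $B_\alpha^TB_\alpha$ is within $\eps$ of $I\ot(I-\Pi_\alpha)$, and in particular $\|B_\alpha\|^2\le2$. The Gram matrix of $\Phi_0$ on $E\ot\RR^w$ is
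\[
\frac1L\sum_\alpha B_\alpha^TB_\alpha\ot I
+\frac1g\sum_{j\ne j'}\frac1T\sum_iB_{ij}^TB_{ij'}\ot\Gamma_{ij}^T\Gamma_{ij'} .
\]
By \eqref{eq:mub}, the first sum is within $\eps+2/L$ of the identity. By Lemma~\ref{lem:qe}, the second has norm at most $2/g$. Adding the bound on $\Phi_1$ proves the claim.
\end{IEEEproof}

We shall also use the following padding. Suppose that $\Phi$ has $M$ rows and is $\delta$-isometric on $E\ot\RR^w$, and let $m\ge w$. A restriction of $\Phi\ot I_{\lceil m/w\rceil}$ is then $\delta$-isometric on $E\ot\RR^m$ and has at most $2Mm/w$ rows.

\subsection{Linear Sparsity}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:lin}]
Let $s$ be the least power of two above $C/(\gamma\delta^2)$, and put $g=s^2$, $T=g^{C_1}$, $r=sT$ and $\mu=c\delta^4/r^2$. For an integer $u$, let $b$ be the least power of two allowed in (F4) with $\eps=\mu$. Choose $u$ so that $N\le b2^u\le4N$, and regard $[N]$ as a subset of $[b]\times\FF_2^u$. Then $b=O_{\gamma,\delta}(\log N)$, and $r$ divides $b$ for large $N$.

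We first need a small matrix $A\in\RR^{(b/r)\times b}$ with $\|A\|^2\le Cr$ that is $(\delta/2)$-isometric on all vectors with at most $2\mu b$ nonzero entries. A normalized random sign matrix has these properties by the standard net argument \cite[Chapter~9]{FR}. That argument bounds the failure probability by a sum of $2^{O(b)}$ exponential moments, each of which factors over the rows. We fix the rows one at a time, trying all $2^b$ possibilities and keeping the conditional expectation of this sum below one. This finds $A$ in time $2^{O(b)}$, which is polynomial in $N$.

Each $y\in\{0,1\}^{6u}$ partitions $[b]\times\FF_2^u$ into the cells
\[
\{(j,v+h(y,j)):j\in[b]\},\qquad v\in\FF_2^u .
\]
Let $\Psi^y$ apply $A$ separately to each cell, so that $\|\Psi^y\|^2\le Cr$.

Fix $S$ with $|S|\le\mu N$, and apply (F4) to its $2^u$ translates. For all but $2^{5u/2}$ strings $y$, every cell contains at most $2\mu b$ points of $S$. For these strings, $\Psi^y$ is $(\delta/2)$-isometric on $\RR^S$. With $n=2^{6u}$ and $N$ large, the number of exceptions is at most $\sqrt n/L$.

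Apply Lemma~\ref{lem:merge} with $\Psi_\alpha^y=\Psi^y$. Here $\Lambda/L=C/s$, so the error is at most $\delta/2+C/\sqrt s\le\delta$. The matrix \eqref{eq:merge} does not depend on $S$, and it has at most $4Nw/s$ rows. Since $b\to\infty$ and $2^u\le4N/b$, we have $w\le Cg^4b2^{13u}\le N^{13}$ for large $N$. Padding finishes the proof.
\end{IEEEproof}

\section{Reaching the Optimal Number of Measurements}\label{sec:opt}

One merging step gains only a small power of the available compression. To repeat the step, we must treat arbitrary subspaces, because the image of a coordinate subspace is no longer sparse. This section proves the following statement and then iterates it.

\begin{proposition}\label{prop:step}
There are constants $c_1>0$ and $\rho_0$ such that, for $N\ge\rho\ge\rho_0$, one can compute in time $N^{(\log\log N)^C}$ an integer $w$ and a matrix $\Psi$ on $\RR^N\ot\RR^w$ with the following properties. It has at most $\rho^{-c_1}Nw$ rows, and it is $\rho^{-c_1}$-isometric on $F\ot\RR^w$ for every subspace $F\subseteq\RR^N$ with $\dim F\le N/\rho$.
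\end{proposition}

Our list of candidates for arbitrary subspaces will have too many bad members for Lemma~\ref{lem:merge}. We therefore merge it along a tree of bounded depth, and we control the operator norms at each level.

\subsection{Trees that Remove Bad Candidates}

\begin{definition}
An \emph{$L$-filter} for $[n]$ is a rooted tree whose leaves all have the same depth and carry labels from $[n]$. All inner vertices of a given depth have the same number $\nu$ of children, where $\nu\ge2L$ is a power of four. Given $Y\subseteq[n]$, call a leaf \emph{bad} if its label is in $Y$. Call an inner vertex bad if more than $\sqrt\nu/L$ of its $\nu$ children are bad. The filter \emph{removes} $Y$ if its root is not bad.
\end{definition}

\begin{lemma}\label{lem:filter}
There are constants $J,C_2$ such that, for all $n,L\ge2$, there is an explicit $L$-filter for $[n]$ of depth $J$ and size at most $(nL)^C$ that removes every set of density at most $(L\log n)^{-C_2}$.
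\end{lemma}

\begin{IEEEproof}
Call $\theta\in(0,1)$ \emph{admissible} if there are $J_\theta,C_\theta$ such that, for all $L\ge2$ and $n\ge L^{C_\theta}$, some explicit $L$-filter of depth $J_\theta$ and size at most $n^{C_\theta}$ removes every $Y$ with $|Y|\le n^{1-\theta}$. We first show that every $\theta$ is admissible.

If $\theta>1/2$, take a root with $\nu\in[n,4n]$ leaves, labelled cyclically. It has at most $4n^{1-\theta}\le\sqrt\nu/L$ bad leaves.

Now let $\theta$ be admissible, and let $|Y|\le n^{1-\theta'}$. Choose a prime $p$ with $n\le p^2\le4n$, and label the points of $\FF_p^2$ cyclically by $[n]$. At most $4p^{2-2\theta'}$ points are bad. Take a $\theta$-filter for the $p^2$ nonvertical lines. At each leaf, attach a $\theta$-filter for the $p$ points of the corresponding line. The combined tree removes $Y$ unless there are $\lceil p^{2-2\theta}\rceil$ lines, each containing more than $p^{1-\theta}$ bad points. Such lines would give at least $p^{3-3\theta}$ incidences. For large $p$, (F6) excludes this in two cases.
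\begin{itemize}
\item Suppose that $\theta=1/2+\eta$ and $\theta'=1/2-\eta$, with $\eta=\eps_0/6$. Split the bad points into $O(p^{2\eta})$ sets of size at most $p$. There are then $O(p^{3/2-4\eta})$ incidences, whereas $3-3\theta=3/2-3\eta$.
\item Suppose that $\theta'>\max\{\theta/2,\,2\theta-1/2\}$. There are then $O(p^{3-2\theta-2\theta'}+p^{5/2-\theta-\theta'})=o(p^{3-3\theta})$ incidences.
\end{itemize}
In both cases $\theta'$ is admissible. By the first case, the infimum of the admissible exponents is below $1/2$. By the second, it cannot lie in $(0,1/2)$. It is therefore zero, and every $\theta$ is admissible.

For general $n$, let $u$ be least with $2^u\ge nL^{C_{1/2}}$, and label $\FF_2^u$ cyclically by $[n]$. Put $\beta=(2Lu)^{-C'}$ for a large constant $C'$. Apply (F5) with $\eps=\beta$ and the least allowed $b$. If $Y$ has density at most $\beta$, then all but $2^{2u}$ of the $2^{4u}$ lists $(h(y,j))_{j\in[b]}$ have at most $3\beta b$ bad entries.

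Set $\theta=1/(3C_0)$. For large $C'$ we have $3\beta\le b^{-\theta}$ and $b\ge L^{C_\theta}$. Take a filter with exponent $1/2$ for the set of lists, and attach to each leaf a filter with exponent $\theta$ for its entries. This tree removes $Y$. Since $u\le CL\log n$, the lemma follows.
\end{IEEEproof}

\subsection{Pseudorandom Block Matrices}

From now on, $z$ is a power of two that exceeds a large absolute constant, and $t=z^4$.

\begin{lemma}\label{lem:kh}
For $K\ge1$ and even $\ell\ge2$, there is an explicit list of at most $(Kt\ell)^{C\ell}$ tuples $(G_1,\dots,G_K)$ of $t\ell\times\ell$ matrices with the following property. Let $B_1,\dots,B_K$ be real matrices of a common size with $D$ columns, and put
\[
S=\sum_jB_j\ot G_j,\qquad
\mathsf c=\Bigl\|\sum_jB_j^TB_j\Bigr\|,\qquad
\mathsf r=\Bigl\|\sum_jB_jB_j^T\Bigr\|.
\]
For all but a fraction $4D\ell z^{-\ell/2}$ of the tuples,
\begin{align}
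\Bigl\|S^TS-\sum_jB_j^TB_j\ot I\Bigr\|&\le z^{-1}\max\{\mathsf c,\mathsf r\},\label{eq:kha}\\
\|S\|^2&\le z\max\{\mathsf c,\mathsf r/t\}.\label{eq:khb}
\end{align}
\end{lemma}

\begin{IEEEproof}
The entries of the $G_j$ will be $\pm(t\ell)^{-1/2}$. Normalize so that $\max\{\mathsf c,\mathsf r\}=1$, and let $H$ be the matrix on the left of \eqref{eq:kha}. It is the off-diagonal part of a quadratic form in the signs.

Suppose first that the signs are independent. Decoupling \cite[Chapter~8]{FR}, followed by Jensen's inequality to replace signs by Gaussians, gives
\[
\EE\tr H^\ell\le C^\ell\,\EE\tr(Z^*Z'Z'^*Z)^{\ell/2}.
\]
Here $Z=\sum_jB_j\ot Y_j$, the $Y_j$ are independent complex Gaussian $t\ell\times\ell$ matrices with entries of variance $1/(t\ell)$, and $Z'$ is an independent copy of $Z$.

By Wick's formula, the last expectation equals $\sum_\pi w_\pi\tr b_\pi$. The sum is over pairings $\pi$ of the $2\ell$ factors, and the weights $w_\pi\ge0$ depend only on $t$ and $\ell$. The matrix $b_\pi$ is the sum of $B_{j_1}^TB_{j_2}\cdots B_{j_{2\ell-1}}^TB_{j_{2\ell}}$ over the index sequences that are constant on the pairs of $\pi$.

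Introduce one copy of $\RR^K$ for each pair. Then $b_\pi$ is a product of $2\ell$ operators, each of which is the block row or block column formed from the $B_j$ or the $B_j^T$, tensored with an identity. Each of these has norm at most one, so $|\tr b_\pi|\le D$. The case $K=1$, $B_1=1$ shows that
\[
\sum_\pi w_\pi=\EE\|Y_1^*Y_1'\|_{S_\ell}^\ell\le\ell\,(C/\sqrt t)^\ell .
\]
For the last inequality, write $Y_1=Q|Y_1|$ in polar form. The matrix $Q^*Y_1'$ is an $\ell\times\ell$ Gaussian matrix independent of $Y_1$. The $L^\ell$ norms of $\|Y_1\|$ and $\|Q^*Y_1'\|$ are at most $C$ and $C/\sqrt t$, respectively.

Now take the $K'=Kt\ell^2$ signs from (F1), with bias $K'^{-3\ell}$. The absolute values of the coefficients of the polynomial $\tr H^\ell$ sum to at most $D\ell K'^{2\ell}$. Hence $\EE\tr H^\ell\le2D\ell(C/\sqrt t)^\ell$ on this list. By Markov's inequality, $\|H\|\le C\sqrt{z/t}$ outside a fraction $2D\ell z^{-\ell/2}$. This gives \eqref{eq:kha}.

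The argument so far is valid for any value of $t$. Cut each $G_j$ into $t$ square matrices, and apply it with $1$ in place of $t$ to the coefficients $t^{-1/2}e_i\ot B_j$, $i\in[t]$. Their two parameters are $\mathsf c$ and $\mathsf r/t$. This gives $\|S\|^2\le(1+C\sqrt z)\max\{\mathsf c,\mathsf r/t\}$, and so \eqref{eq:khb}.
\end{IEEEproof}

The proof gives both inequalities with a factor of two to spare. For known $B_j$, the tests of them that we make below can therefore be done in finite precision.

\subsection{Candidates for Arbitrary Subspaces}

Put $A=4C_1+2$, and define
\[
r_J=z^{J+4},\qquad r_{i-1}=r_i^A\quad(1\le i\le J),\qquad q=t\,r_0 .
\]
Thus $q$ is a fixed power of $z$. Let $D\ge q^2$ be a power of two. For $a\in[q]$, let $E_a$ be the projection $e_ae_a^T$ on $\RR^q$, tensored with the identity on all other factors.

\begin{definition}
A \emph{system} of width $d$, ratio $r$ and slack $\kappa$ is a matrix $U$ on $\RR^q\ot\RR^D\ot\RR^d$ that has $r$ times as many columns as rows and satisfies
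\[
\|U\|^2\le\kappa r,\qquad\|UE_a\|^2\le\kappa\quad\text{for all }a\in[q].
\]
It is \emph{$\eps$-good} for a subspace $F\subseteq\RR^D$ if it is $\eps$-isometric on $\RR^q\ot F\ot\RR^d$.
\end{definition}

\begin{lemma}\label{lem:cand}
In time $D^{C\log\log D}$ one can list systems of ratio $r_0$, slack $z$ and a common width with the following property. For each $F$ with $\dim F\le D/(2q)$, all but a fraction $D^{-2C_2}$ of them are $z^{-1}$-good for $F$.
\end{lemma}

\begin{IEEEproof}
Let $P$ be the projection onto $F$. Index the coordinates of $\RR^D$ by $\FF_2^{\log D}$, and consider the $D^2$ orthogonal matrices $e_x\mapsto(-1)^{v\cdot x}e_{x+u}$. As $W$ runs through them, the mean of $WPW^T$ is $(\tr P/D)I$, which has norm at most $1/(2q)$. Repeat them evenly to obtain a list whose length lies in $[D^2,D^4]$ and has the form $2^{2^i}$.

\emph{Step 1: shortening the list.} Given a list of length $b$, arrange it in a $\sqrt b\times\sqrt b$ array and keep one entry of each row. Let $\Delta$ be the resulting change in the mean of $WPW^T$. It is an average of $\sqrt b$ symmetric matrices of norm at most one.

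If the choices are independent and uniform, these matrices are independent and centered. In the expansion of $\EE\tr\Delta^\ell$, with $\ell$ even, only terms involving at most $\ell/2$ rows survive. Hence
\[
\EE\tr\Delta^\ell\le D(\ell b^{-1/4})^\ell .
\]
As a function of the bits that encode the choices, $\Delta$ has Fourier coefficients whose norms sum to at most $\sqrt b$. We take these bits from (F1) with bias $b^{-\ell}$, which changes the moment by at most $Db^{-\ell/2}$. If $\ell\le b^{1/8}$, it follows that $\|\Delta\|\le b^{-1/16}$ outside a fraction $2Db^{-\ell/16}$ of the choices.

Let $\ell$ be the least even integer above $C'\log D/\log b$, for a large constant $C'$. The step then has $D^{O(1)}$ choices, of which a fraction at most $D^{-2C_2-1}$ fails. Repeat it with fresh choices as long as $b>(q\log D)^{C''}$. For large $C''$, the condition $\ell\le b^{1/8}$ holds at each step, and the errors $b^{-1/16}$ sum to at most $1/(2q)$.

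There are $O(\log\log D)$ steps. We obtain $D^{O(\log\log D)}$ lists $(W_1,\dots,W_b)$, with $b\le(q\log D)^{C''}$, which do not depend on $F$. All but a fraction $D^{-2C_2}/2$ of them satisfy
\begin{equation}\label{eq:flat}
\Bigl\|\frac1b\sum_jW_jPW_j^T\Bigr\|\le\frac1q .
\end{equation}

\emph{Step 2: the systems.} Use Lemma~\ref{lem:kh} with $K=qb$, and now let $\ell$ be the least even integer above $C'\log D/\log z$. Its list has size $(z\log D)^{O(\ell)}=D^{O(\log\log D)}$. For each list from Step~1 and each tuple $(G_{aj})$, put
\[
U=\sum_{a\in[q]}\sum_{j\in[b]}B_{aj}\ot G_{aj},\qquad B_{aj}=b^{-1/2}e_a^T\ot W_j .
\]
This matrix has width $\ell$ and ratio $q/t=r_0$. The coefficients have $\mathsf c=1$ and $\mathsf r=q$, and for a single $a$ they have $\mathsf c=\mathsf r=1$. Thus \eqref{eq:khb} gives slack $z$. We test these norm bounds, and we replace $U$ by the zero matrix if one of them fails.

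Restricted to $\RR^q\ot F$, the coefficients satisfy $\sum B_{aj}^TB_{aj}=I$. When \eqref{eq:flat} holds, they also satisfy $\mathsf r\le1$. Then \eqref{eq:kha} says that $U$ is $z^{-1}$-good for $F$. We have used Lemma~\ref{lem:kh} $q+2$ times. For large $C'$, the exceptional fractions sum to at most $D^{-2C_2}/2$.
\end{IEEEproof}

\subsection{Merging with Control of the Norm}

Lemma~\ref{lem:merge} needs a nearly optimal norm bound for every candidate, including the bad ones. The next lemma preserves such a bound.

\begin{lemma}\label{lem:node}
Let $1\le i\le J$, and let $n\ge2q^2$ be a power of four. Let $U^1,\dots,U^n$ be systems of width $d$, ratio $r_{i-1}$ and slack $z^i$, and put $Z=nqDd$. In time $Z^{C\log\log Z}$ one can compute a system $U'$ of ratio $r_i$ and slack $z^{i+1}$. Its width is at most $Z^C$ and depends only on the numerical parameters.

For every $F$ and $\eps\le1/2$, if all but at most $\sqrt n/q^2$ of the $U^y$ are $\eps$-good for $F$, then $U'$ is $(\eps+C/z)$-good for $F$.
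\end{lemma}

\begin{IEEEproof}
Write $r=r_{i-1}$, $s=r_i$ and $\kappa=z^i$, so that $\kappa,t\le s$. Put $g=s^4$, $T=r/(st)$ and $L=Tg$. Then $T\ge s^{A-2}=g^{C_1}$ and $L\le q^2$.

Take a tuple $(G_{a\alpha})$ from Lemma~\ref{lem:kh}, with $K=qL$ and $\ell$ the least even integer above $C'\log Z/\log z$. Let $U'$ be the matrix \eqref{eq:merge} formed from
\[
\Psi_\alpha^y=(U^y\ot I_{t\ell})\,\Delta_\alpha,\qquad
\Delta_\alpha=\sum_aE_a\ot G_{a\alpha}.
\]
Its ratio is $r/(tT)=s$, and its width is at most $(Z\ell)^C$.

We choose the tuple so that $U'$ has the stated slack. Writing $\alpha=(i',j)$, we have $U'=\sum_{a,\alpha}B_{a\alpha}\ot G_{a\alpha}$, where
\[
B_{a\alpha}=\frac1{\sqrt L}\sum_ye_{i'}\ot U^yE_a\ot P_\alpha^y\ot\Gamma_\alpha .
\]
The bounds $\|U^yE_a\|^2\le\kappa$ give $\mathsf c\le\kappa$. Each $e_{i'}$ occurs for $g$ values of $\alpha$, so the bounds $\|U^y\|^2\le\kappa r$ give $\mathsf r\le g\kappa r/L=\kappa st$. For a single $a$, both parameters are at most $\kappa$. By \eqref{eq:khb}, and by \eqref{eq:kha} for each $G_{a\alpha}$ alone, most tuples satisfy
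\[
\|U'\|^2\le z\kappa s,\qquad\|U'E_a\|^2\le z\kappa,\qquad
\|G_{a\alpha}^TG_{a\alpha}-I\|\le z^{-1}
\]
for all $a$ and $\alpha$. Indeed, the exceptional fractions sum to at most $(Z\ell)^Cz^{-\ell/2}$, which is below $1/2$ for large $C'$. These conditions do not involve $F$. We find such a tuple by searching the list, whose size is $(z\ell)^{O(\ell)}\le Z^{C\log\log Z}$.

Let $E=\RR^q\ot F\ot\RR^d$. The matrix $\Delta_\alpha$ is $z^{-1}$-isometric on its whole domain, and it maps $E\ot\RR^\ell$ into $E\ot\RR^{t\ell}$. If $U^y$ is $\eps$-good for $F$, then $\Psi_\alpha^y$ is therefore $(\eps+2/z)$-isometric on $E\ot\RR^\ell$. For every $y$ we have $\|\Psi_\alpha^y\|^2\le\Lambda:=2\kappa r$, and
\[
\Lambda/L=2\kappa st/g\le2/s\le 2z^{-4}.
\]
Lemma~\ref{lem:merge} now gives the claim.
\end{IEEEproof}

\subsection{Proofs of the Main Results}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:step}]
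Let $z$ be the largest power of two for which $2q^3\le\rho$. Then $z\ge\rho^c$, and $z$ is as large as we need once $\rho_0$ is large. Choose a power of two $D$ with $N\le qD\le2N$, so that $D\ge q^2$. Embed $\RR^N$ in $\RR^q\ot\RR^D$.

Let $n$ be the length of the list in Lemma~\ref{lem:cand}, and take a $q^2$-filter for $[n]$ from Lemma~\ref{lem:filter}. Since $q^2\log n\le D^2$, it removes all sets of density at most $D^{-2C_2}$. Place the listed systems at the leaves. At each inner vertex, working upward, merge the systems of its children by Lemma~\ref{lem:node}. Let $\Psi$ be the system at the root, restricted to $\RR^N\ot\RR^w$, where $w$ is its width. The depth is constant, so all widths are at most $D^{C\log\log D}$ and the running time is as claimed. The number of rows is $qDw/r_J\le2Nw/z$.

Now let $\dim F\le N/\rho$, and let $F_0\subseteq\RR^D$ be the sum of the $q$ coordinate projections of $F$. Then $F\subseteq\RR^q\ot F_0$ and
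\[
\dim F_0\le qN/\rho\le q^2D/\rho\le D/(2q).
\]
The filter therefore removes the set of candidates that are not $z^{-1}$-good for $F_0$. By induction and Lemma~\ref{lem:node}, every vertex of height $i$ that is not bad carries a system that is $((1+Ci)/z)$-good for $F_0$. This applies to the root. For small $c_1$, both $2/z$ and $(1+CJ)/z$ are at most $\rho^{-c_1}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:opt}]
Put $R=\max\{\rho_0,\,2^{1/c_1^2},\,(4/\delta)^{1/c_1}\}$, so that $R\le\delta^{-C}$. We construct matrices $\Phi_i:\RR^N\ot\RR^{w_i}\to\RR^{N_i}$, starting from $\Phi_1=I_N$ and $w_1=1$. Write $\rho_i=N_i/(kw_i)$, and stop when $\rho_i\le R$. Otherwise, take $\Psi$ and $w$ from Proposition~\ref{prop:step} for $N_i$ and $\rho_i$, and put
\[
\Phi_{i+1}=\Psi(\Phi_i\ot I_w),\qquad w_{i+1}=w_iw .
\]
Then $\rho_{i+1}\le\rho_i^{1-c_1}$, so there are $O(\log\log N)$ rounds.

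Let $\dim F\le k$. The subspace $\Phi_i(F\ot\RR^{w_i})$ has dimension at most $kw_i=N_i/\rho_i$. Round $i$ therefore changes squared norms on $F\ot\RR^{w_{i+1}}$ by a factor between $1-\rho_i^{-c_1}$ and $1+\rho_i^{-c_1}$. These errors at least double from one round to the next, and the last is at most $\delta/4$. Their sum is at most $\delta/2$. Hence the final matrix is $\delta$-isometric on $F\ot\RR^{w_i}$, and it has at most $Rkw_i$ rows.

It remains to bound the cost. Put $u_1=\log\log N$ and $u_{i+1}=u_i+C\log u_i$. By induction, the dimensions of $\Phi_i$ are at most $2^{2^{u_i}}$, and the time to compute it is polynomial in this number. After $O(u_1)$ rounds we have $u_i\le Cu_1\log u_1$. Thus the final width is at most $m_0(N)$, and the running time is polynomial in $m_0(N)$. Padding to width $m$ gives at most $2Rkm$ rows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:ff}]
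Use (F1) with $K=\lceil\log N\rceil$ and bias $\delta/(9k)$. Evaluating $N$ distinct products of coordinates on the list gives, after normalization, $N$ unit vectors in $\RR^{N'}$, where $N'\le C(k\delta^{-1}\log N)^2$. Their inner products are at most $\delta/(9k)$ in absolute value. By Gershgorin's theorem, the matrix $B$ with these columns is $(\delta/9)$-isometric on $\RR^S$ whenever $|S|\le k$.

Let $\Phi'$ be given by Theorem~\ref{thm:opt} for $N'$, $k$ and $\delta/9$. The threshold for $N'$ is covered by enlarging the constant in the definition of $m_0$. The matrix $B\ot I_m$ maps $\RR^S\ot\RR^m$ into $(B\RR^S)\ot\RR^m$. Therefore $\Phi=\Phi'(B\ot I_m)$ has $\delta_k(\Phi)\le\delta/4$.

Finally, let $\mathcal W_j$ be the range of the $j$th block $\Phi_j$, and take the span of these subspaces as the ambient space. If $w_j=\Phi_jx_j$, then both $\|\sum_{j\in S}w_j\|^2$ and $\sum_{j\in S}\|w_j\|^2$ lie within a factor $1\pm\delta/4$ of $\sum_{j\in S}\|x_j\|^2$. This gives the stated inequality.
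\end{IEEEproof}

\section{Conclusions and Discussion}

For fusion frames whose subspaces have large dimension, explicit measurements match random ones up to a constant factor, at every sparsity level and every aspect ratio. The shared support of the coordinates takes the place of random bits, because it lets one matrix use all candidates at once.

The results have three limitations. First, they do not improve the scalar case $m=1$, since the merging step needs many coordinates with a common support. Second, the threshold $m_0$ in Theorem~\ref{thm:opt} is superpolynomial, because each of the $O(\log\log N)$ rounds raises the dimension to a power. Theorem~\ref{thm:lin} has polynomial dimension, but its sparsity fraction is a power of $\gamma$ instead of a constant multiple of it. We do not know how to obtain both advantages together. Third, the constants are large, so the constructions are not meant for practical sizes.

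\end{document}
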